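\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\mk}{\Bbbk}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\br}[2]{\langle #1;#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[subsubsection]{Example}

\title[The periplectic Brauer algebra in positive characteristic]{The periplectic Brauer algebra in positive characteristic: decomposition multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

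\begin{document}

\begin{abstract}
We determine the composition multiplicities of the cell modules and projective modules of the periplectic Brauer algebra $A_r$ over a field of odd characteristic $p$, for all $r<2p$. For arbitrary $r$, we determine the multiplicities of a family of simple modules defined by two hook length conditions. The answer comes from a periodic version of the Temperley-Lieb action on partitions. It contains terms which are visible neither in characteristic zero nor for the symmetric groups.
\end{abstract}

\maketitle

\section*{Introduction}

The periplectic Brauer algebra $A_r$ goes back to Moon \cite{Moon}, and has a diagrammatic description due to Kujawa and Tharp \cite{KT}. Coulembier \cite{PB1} constructed its cell modules $W_r(\lambda)$. In characteristic zero, Coulembier and Ehrig \cite{PB2} found an explicit set $\Gamma$ of skew Young diagrams such that $W_r(\lambda)$ contains the simple module labelled by $\nu$ once if $\lambda\subseteq\nu$ and $\nu/\lambda\in\Gamma$, and not at all otherwise. In odd characteristic $p$, Barbier, Cox and De Visscher \cite{BCD} classified the blocks and singled out the decomposition multiplicities as an open problem. In this paper we solve that problem for $r<2p$.

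To state the answer, colour the integers $\nu_i-i+1$ black and all other integers white, for a partition $\nu$. Reading white dots as opening brackets and black dots as closing brackets gives some of the dots a \emph{partner}. For $q\in\mZ$, let $t_q\nu$ be the partition obtained by exchanging the colours of
\begin{itemize}
\item $q$ and $q+1$, if $q$ is black and $q+1$ is white;
\item $q+1$ and its partner, if $q$ and $q+1$ are white and $q+1$ has a partner;
\item $q$ and its partner, if $q$ and $q+1$ are black and $q$ has a partner.
\end{itemize}
In all other cases set $t_q\nu=0$. On linear combinations of partitions we define
$$\theta_a=\sum_{q\equiv a\bmod p}t_q .$$

The simple modules $L_r(\mu)$ in characteristic $p$ are labelled by non-empty $p$-regular partitions. Let $h_{ij}(\mu)$ be the hook length of the box $(i,j)$, or $0$ if there is no such box. We call a non-empty $p$-regular partition $\mu$ \emph{admissible} if
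$$h_{11}(\mu)<2p\qquad\mbox{and}\qquad h_{21}(\mu)<p.$$
An admissible partition $\mu$ with $\ell$ rows is \emph{of the first kind} if it has a removable box outside the first row with content $u\le\mu_1-1-p$. We then take $u$ maximal and set $\mu^\circ=(u+p+1,\mu_2,\mu_3,\ldots)$. Otherwise $\mu$ is \emph{of the second kind}, and $\mu^\circ$ consists of the first $p-\ell$ columns of $\mu$. Let $c_1,\ldots,c_n$ be the contents of the boxes of $\mu/\mu^\circ$, read down the columns from left to right, and put
$$\Sigma(\mu)=\theta_{c_n}\cdots\theta_{c_1}\,\mu^\circ .$$
We give closed formulas for $\Sigma(\mu)$ in Section~\ref{SecSigma}. It is a sum of distinct partitions, so we also regard it as a set. If $\mu$ is not admissible but its Mullineux conjugate $\mu^{\MM}$ is, we define $\Sigma(\mu)$ by transposing all partitions in $\Sigma(\mu^{\MM})$.

\begin{thmA}\label{ThmA}
Let $p>2$ and let $L_r(\mu)$ be a simple $A_r$-module such that $\mu$ or $\mu^{\MM}$ is admissible. For every cell module $W_r(\lambda)$ we have
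$$[W_r(\lambda):L_r(\mu)]\;=\;\#\{\nu\in\Sigma(\mu)\mid \lambda\subseteq\nu\mbox{ and }\nu/\lambda\in\Gamma\}.$$
If $r<2p$, the hypothesis holds for every simple $A_r$-module.
\end{thmA}

The Cartan matrix has a similar description. Let $P_r(\nu)$ be the projective cover of $L_r(\nu)$, and let $\Gamma'$ consist of the transposes of the diagrams in $\Gamma$.

\begin{thmA}\label{ThmB}
Suppose that $\mu$ and $\nu$ satisfy the hypothesis of Theorem~\ref{ThmA}, for instance that $r<2p$. Then $[P_r(\nu):L_r(\mu)]$ is the number of pairs $(\alpha,\beta)\in\Sigma(\nu)\times\Sigma(\mu)$ for which there is a partition $\lambda\subseteq\alpha\cap\beta$ with $\alpha/\lambda\in\Gamma'$ and $\beta/\lambda\in\Gamma$.
\end{thmA}

If $h_{11}(\mu)<p$ then $\Sigma(\mu)=\{\mu\}$, and we recover the formula of \cite{PB2}. For the ordinary Brauer algebra, this range of small hook lengths was treated by Li and Tange \cite{LT}. Beyond it, the answer is not the product of the characteristic zero decomposition matrix with those of the symmetric groups, because $\Sigma(\mu)$ can contain partitions smaller than $\mu$. This happens even when $\mu$ is a $p$-core. Multiplicities larger than $1$ also occur; see Section~\ref{SecEx}.

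We do not solve the problem for all $r$. Admissible partitions have $p$-weight at most one, so for $r\ge 2p$ Theorem~\ref{ThmA} gives only some columns of the decomposition matrix. The general problem contains the decomposition problem for symmetric groups, and we do not know whether it can be reduced to it.

The proof uses \cite{PB2} as input. The action of the operators $t_q$ in characteristic zero is due to Coulembier and Ehrig \cite{PB3}, and has a counterpart for the periplectic Lie superalgebra in \cite{gang}; see also \cite{Ne}. We produce projective modules by applying the operators $\theta_a$, as in the first step of the algorithm of Lascoux, Leclerc and Thibon \cite{LLT}. The main work is to show that these modules are indecomposable. For this we combine positivity with the deformed Serre relation of the electrical Lie algebras of Lam and Pylyavskyy \cite{LP}, whose connection with periplectic representation theory was observed by Serganova and developed by Nehme and Stroppel \cite{NS}.

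Section~\ref{SecPrel} collects the known results that we need. In Section~\ref{SecRes} we derive the positivity property from the restriction functor. Section~\ref{SecSigma} is combinatorial and describes the sets $\Sigma(\mu)$. In Section~\ref{SecCell} we prove the two theorems and give examples.

\section{Preliminaries}\label{SecPrel}

Throughout, $\mk$ is an algebraically closed field of characteristic $p>2$. It is the residue field of a complete discrete valuation ring $\cO$ whose fraction field $K$ has characteristic zero.

\subsection{Partitions and weight diagrams}

We write $\nu'$ for the transpose of a partition $\nu$ and $\ell(\nu)$ for its number of rows. The box $(i,j)$ has content $j-i$. Let $\cF$ be the free abelian group on the set of all partitions. The partitions with non-zero coefficient in an element of $\cF$ are its \emph{terms}.

We identify $\nu$ with the colouring of $\mZ$ from the introduction, its \emph{weight diagram}. A dot and its partner form a \emph{cup}, and a dot without partner is a \emph{ray}. The interval spanned by a cup contains equally many black and white dots, so its ends have opposite parity. A cup $(q,q+1)$ is called a \emph{small cup at $q$}. We use the following standard dictionary.
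\begin{itemize}
\item Adding a box of content $q$ moves a black dot from $q$ to $q+1$. Removable boxes of content $q$ correspond to small cups at $q$.
\item The first white dot is $1-\ell(\nu)$ and the last black dot is $\nu_1$. Their distance is $h_{11}(\nu)$. If the box $(2,1)$ exists, $h_{21}(\nu)$ is the distance from the first white dot to the second last black dot. If the box $(1,2)$ exists, $h_{12}(\nu)$ is the distance from the second white dot to the last black dot.
\item The partition $\nu$ is a $p$-core if and only if there is no white dot $j$ with $j+p$ black. Two partitions have the same $p$-core if and only if their black dots in $[-N,\infty)$, for $N\gg0$, have the same multiset of residues modulo $p$.
\end{itemize}

By definition, $t_q$ either adds a box, moves a black dot to the left, or gives zero. If $t_q\nu\neq0$, then $t_q\nu$ has a small cup at $q$, and hence $t_{q+1}t_q\nu\ne0$. Moreover,
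\begin{equation}\label{eqRange}
t_q\nu\neq0\quad\Longrightarrow\quad(\mbox{first white dot of }\nu)-1\;\le\; q\;\le\;(\mbox{last black dot of }\nu).
\end{equation}
In particular the operators $\theta_a$ are well defined on $\cF$.

\subsection{Symmetric groups}\label{SecSym}

Let $S^\nu$ be the Specht modules over $\mk$ and $D^\mu$ the simple modules, for $p$-regular $\mu$. The Mullineux conjugate is defined by $D^{\mu^{\MM}}\cong D^\mu\otimes\mathrm{sgn}$. We need the following classical facts; see \cite[Chapters 6 and 7]{JK}.
\begin{enumerate}[(S1)]
\item We have $[S^\mu:D^\mu]=1$. If $[S^\nu:D^\mu]\ne0$, then $\mu$ dominates $\nu$ and both have the same $p$-core.
\item If $\mu$ is not a $p$-core, then $[S^\nu:D^\mu]\neq0$ for some $\nu\ne\mu$. Indeed, a projective module with irreducible character lies in a block of defect zero.
\item If $\mu$ is a $p$-core, then $\mu^{\MM}=\mu'$. If $|\mu|<2p$ and $\mu$ is not a $p$-core, then $D^\mu$ occurs in exactly one further Specht module $S^{\mu^-}$, and $\mu^{\MM}=(\mu^-)'$. The partitions $\mu$ and $\mu^-$ arise from their $p$-core by moving a black dot $b$, respectively $b^-$, by $p$ steps to the right, where $b>b^-$.
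\end{enumerate}

\subsection{The periplectic Brauer algebra}\label{SecAr}

We refer to \cite{PB1,BCD} for the following facts. The algebra $A_r$ and its cell modules $W_r(\lambda)$ are defined over $\mZ$. Here $\lambda$ runs over the set $\LL_r$ of partitions of $r,r-2,r-4,\ldots$. A superscript $K$ indicates that we work over $K$; otherwise we work over $\mk$.

The simple modules $L_r^K(\nu)$ are absolutely simple and are labelled by the non-empty $\nu\in\LL_r$. The simple modules $L_r(\mu)$ are labelled by the non-empty $p$-regular $\mu\in\LL_r$. We fix the labelling as follows. (The papers \cite{PB1,BCD} use $p$-restricted labels instead.) If $|\mu|=r$, then $L_r(\mu)$ is the inflation of $D^\mu$ along the quotient map from $A_r$ to the group algebra. For $r\ge3$ there is an idempotent $e\in A_r$, defined over $\mZ$, with $eA_re\cong A_{r-2}$. It annihilates $L_r(\mu)$ if $|\mu|=r$, and otherwise $eL_r(\mu)\cong L_{r-2}(\mu)$. The same holds over $K$.

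The set $\Gamma$ consists of the skew diagrams that can be covered by pairwise disjoint or nested rim hooks with two properties: the width of each hook exceeds its height by one, and its lower left box minimises $i+j$ among its boxes $(i,j)$. We put
$$\Pi(\nu)=\{\lambda\subseteq\nu\mid\nu/\lambda\in\Gamma\}.$$
We only use the following equivalent description. Given $\nu$, declare integers $i<j$ equivalent if the interval $[i+1,j]$ is a union of cups. We call the equivalence classes \emph{regions}. The least element of a region is either a white dot or a black ray, and we call the region \emph{live} in the first case. The arrows of \cite[Appendix A]{PB2} join the least element of a live region to its other elements. Hence we can state the results of that paper as follows.

\begin{thm}[{\cite[Theorems 1 and 2, Propositions 2.1.2 and A.2.1]{PB2}}]\label{ThmCE}\leavevmode
\begin{enumerate}[(i)]
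\item The multiplicity $[W_r^K(\lambda):L_r^K(\nu)]$ is $1$ if $\lambda\in\Pi(\nu)$, and $0$ otherwise.
\item We have $\lambda\in\Pi(\nu)$ if and only if the set of white dots of $\lambda$ consists of exactly one element from each live region of $\nu$.
\item The multiplicity $[P_r^K(\alpha):L_r^K(\beta)]$ is $1$ if there is $\lambda\subseteq\alpha\cap\beta$ with $\alpha/\lambda\in\Gamma'$ and $\beta/\lambda\in\Gamma$, and $0$ otherwise.
\item Let $x_r\in A_r$ be the Jucys-Murphy element of \cite{PB1}, which is defined over $\mZ$ and commutes with $A_{r-1}$. Its eigenvalues on $W_r^K(\lambda)$ are integers. The generalised $q$-eigenspace is filtered by the modules $W^K_{r-1}(\tilde\lambda)$, each occurring once, where $\tilde\lambda\in\LL_{r-1}$ arises from $\lambda$ by removing a box of content $q$ or adding a box of content $q-1$.
\end{enumerate}
\end{thm}

\subsection{Reduction modulo $p$}

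Let $a_{\nu\mu}$ be the multiplicity of $L_r(\mu)$ in a reduction modulo $p$ of $L_r^K(\nu)$. Applying the idempotent $e$ shows that it does not depend on $r$, as long as both modules are defined. We set $a_{\nu\mu}=0$ if $\nu$ is empty or $|\nu|-|\mu|$ is odd. For non-empty $p$-regular $\mu$, define
$$d_\mu=\sum_\nu a_{\nu\mu}\,\nu .$$
Let $\Phi$ be the automorphism of $\cF$ given by $\Phi(\nu)=\sum_{\lambda\in\Pi(\nu)}\lambda$.

\begin{lemma}\label{LemAdj}\leavevmode
\begin{enumerate}[(i)]
\item We have $a_{\nu\mu}=0$ if $|\nu|>|\mu|$, and $a_{\nu\mu}=[S^\nu:D^\mu]$ if $|\nu|=|\mu|$.
\item We have $\Phi(d_\mu)=\sum_{\lambda\in\LL_r}[W_r(\lambda):L_r(\mu)]\,\lambda$ whenever $\mu\in\LL_r$.
\item We have $a_{\nu'\mu^{\MM}}=a_{\nu\mu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $r=|\nu|$, so that $L_r^K(\nu)$ is an inflated Specht module. For (ii), reduce $W_r^K(\lambda)$ modulo $p$ and use Theorem~\ref{ThmCE}(i).

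For (iii), the periplectic Brauer category has a contravariant autoequivalence over $\mZ$ which fixes objects and sends a permutation $w$ to $\mathrm{sgn}(w)w^{-1}$; see \cite[Section 2.1.6]{PB1}. The resulting duality commutes with reduction modulo $p$. As $r$ varies, the $L_r(\mu)$ form a simple module over this category, determined by its lowest component $D^\mu$. The duality twists that component by the sign. It therefore sends $L_r(\mu)$ to $L_r(\mu^{\MM})$, and likewise $L_r^K(\nu)$ to $L_r^K(\nu')$.
\end{proof}

By (ii) and (iii), the formula in Theorem~\ref{ThmA} will follow once we show that $d_\mu=\Sigma(\mu)$ for admissible $\mu$.

\section{The restriction functor}\label{SecRes}

\subsection{The Temperley-Lieb action}

Let $T_q$ be the operator on $\cF$ which sends a partition to the sum of those obtained by adding a box of content $q$ or removing a box of content $q-1$. It moves a white dot from $q\pm1$ to $q$. Represent a weight diagram by the product of variables $z_j$ over its white dots $j$, where the $z_j$ commute and $z_j^2=0$. If $\partial_j$ deletes the factor $z_j$, and gives zero when that factor is absent, then
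\begin{equation}\label{eqT}
T_q=z_q(\partial_{q-1}+\partial_{q+1}).
\end{equation}
The next lemma is a form of the action found in \cite{PB3}. We include a proof in our conventions.

\begin{lemma}\label{LemTL}
We have $T_q\Phi=\Phi t_q$.
\end{lemma}
\begin{proof}
For a region $R$ of $\nu$, set $z_R=\sum_{j\in R}z_j$. By Theorem~\ref{ThmCE}(ii), $\Phi(\nu)$ is the product of the $z_R$ over the live regions. Let $R_-,R_0,R_+$ be the regions containing $q-1,q,q+1$.

We have $t_q\nu=0$ in three cases. If $\nu$ has a small cup at $q$, or if $q$ and $q+1$ are white rays, then $R_0=\{q\}$ is live and $z_q$ divides $\Phi(\nu)$. If $q$ and $q+1$ are black rays, neither $R_-$ nor $R_+$ is live. In each case $T_q\Phi(\nu)=0$ by \eqref{eqT}.

Otherwise $R_-\neq R_+$, and at least one of them is live. The cups and rays of $t_q\nu$ arise by joining the strands of $\nu$ that end at $q$ and $q+1$, and inserting a small cup at $q$. (If these strands are a black ray and a white ray, both disappear.) Inspecting the three cases in the definition of $t_q$, we find that $R_-,R_0,R_+$ are replaced by
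\begin{itemize}
\item the live region $\{q\}$;
\item the region $R_-\cup R_+$, which is live if and only if both $R_-$ and $R_+$ are;
\item the region $R_0\setminus\{q\}$, if non-empty, which is live if and only if $R_0$ is.
\end{itemize}
The other regions are unchanged, and $R_0\neq\{q\}$ if $R_0$ is live. This agrees with \eqref{eqT}. Indeed, $\partial_{q-1}+\partial_{q+1}$ sends $z_{R_-}z_{R_+}$ to $z_{R_-\cup R_+}$ and sends each of $z_{R_\pm}$ to $1$, while $z_qz_{R_0}=z_qz_{R_0\setminus\{q\}}$.
\end{proof}

From \eqref{eqT} and Lemma~\ref{LemTL} we obtain the Temperley-Lieb relations, compare \cite[Proposition~2.3.1]{PB2}:
$$t_q^2=0,\qquad t_qt_{q\pm1}t_q=t_q,\qquad t_qt_{q'}=t_{q'}t_q\quad\mbox{if }|q-q'|>1.$$
Hence $\theta_a$ and $\theta_b$ commute unless $a-b\equiv\pm1\bmod p$. Moreover, $\theta_a^{(2)}:=\theta_a^2/2$ is the sum of the $t_qt_{q'}$ with $q<q'$ both congruent to $a$.

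\begin{lemma}\label{LemSerre}
We have $\theta_a\theta_{a+1}\theta_a=\theta_a+\theta_a^{(2)}\theta_{a+1}+\theta_{a+1}\theta_a^{(2)}$.
\end{lemma}
\begin{proof}
Since $p>2$, we have $[\theta_a,[\theta_a,\theta_{a+1}]]=\sum_{q\equiv a}[t_q,[t_q,t_{q+1}]]=-2\theta_a$.
\end{proof}

\subsection{Positivity}

Let $\cC\subset\cF$ be the set of $\mN$-linear combinations of the $d_\mu$. By Lemma~\ref{LemAdj}(i) and (S1), the $d_\mu$ are linearly independent. So each $X\in\cC$ has a unique expansion in the $d_\mu$, and we call those that occur the \emph{summands} of $X$. We say that $X$ is \emph{indecomposable} if it equals some $d_\mu$.

\begin{prop}\label{PropCone}
We have $\theta_a\cC\subseteq\cC$ for all $a$.
\end{prop}
\begin{proof}
We show that $\theta_ad_\mu\in\cC$. If $|\mu|\le2$, then $d_\mu=\mu$ by Lemma~\ref{LemAdj}(i). This settles the case $\mu=(1)$, since $\theta_a(1)$ is $0$, $(2)$ or $(1,1)$.

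Now let $r=|\mu|\ge2$. For an $A_{r+1}$-module $N$, let $N_a$ be the generalised $a$-eigenspace of $x_{r+1}$. This defines an exact functor to $A_r$-modules. With $n_\kappa=[L_{r+1}(\kappa)_a:L_r(\mu)]\in\mN$, we get
$$[W_{r+1}(\lambda)_a:L_r(\mu)]=\sum_\kappa n_\kappa\,[W_{r+1}(\lambda):L_{r+1}(\kappa)].$$
The $\cO$-form of $W_{r+1}(\lambda)$ splits as a direct sum according to the residues of the eigenvalues of $x_{r+1}$. Thus $W_{r+1}(\lambda)_a$ is a reduction of the sum of the generalised $q$-eigenspaces in $W^K_{r+1}(\lambda)$, for $q\equiv a$. By Theorem~\ref{ThmCE}(iv) and Lemma~\ref{LemAdj}(ii), the displayed equation says that
$$\sum_{q\equiv a}T_q\Phi(d_\mu)=\sum_\kappa n_\kappa\Phi(d_\kappa).$$
Lemma~\ref{LemTL} now gives $\theta_ad_\mu=\sum_\kappa n_\kappa d_\kappa$.
\end{proof}

\begin{lemma}\label{LemTest}\leavevmode
\begin{enumerate}[(i)]
\item The partition $\kappa$ has coefficient $1$ in $d_\kappa$. If $\kappa$ is not a $p$-core, then $d_\kappa$ has another term with the same $p$-core.
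\item If a positive multiple of a partition $\nu$ lies in $\cC$, then $\nu$ is a $p$-core and $d_\nu=\nu$.
\item Let $X$ be indecomposable with a term $\mu$. If all other terms of $X$ have size at most $|\mu|$ and a shorter first row than $\mu$, then $X=d_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{LemAdj}(i), (S1) and (S2). In (ii), every summand $d_\kappa$ is a multiple of $\nu$, so (i) applies. In (iii), write $X=d_\kappa$. Then $\kappa$ is a term of $X$ with $|\kappa|\ge|\mu|$. Hence $|\kappa|=|\mu|$ and $\kappa$ dominates $\mu$, which forces $\kappa=\mu$.
\end{proof}

\section{The sets $\Sigma(\mu)$}\label{SecSigma}

\subsection{Partitions of the first kind}\label{SecFirst}

Fix an interval $I$ of $p$ consecutive integers, and let $J$ be $I$ without its largest element. For a colouring $\omega$ of $I$ and $y\in J$, let $\br{\omega}{y}$ be the diagram which is black to the left of $I$, agrees with $\omega$ on $I$, and has exactly one black dot to the right of $I$, at $y+p+1$. We only consider those $\omega$ for which this is the weight diagram of a partition.

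The diagram $\br{\omega}{y}$ has a small cup at $y+p$, and all its other cups lie in $I$. For $a\in J$ we can therefore define $t_a\omega$, independently of $y$, by $t_a\br{\omega}{y}=\br{t_a\omega}{y}$.

\begin{lemma}\label{LemWindow}
For $a,y\in J$ we have
$$\theta_a\br{\omega}{y}=\br{t_a\omega}{y}+\delta_{|a-y|,1}\br{\omega}{a}
\qquad\mbox{and}\qquad
\theta^{(2)}_a\br{\omega}{y}=\delta_{|a-y|,1}\br{t_a\omega}{a}.$$
\end{lemma}
\begin{proof}
By \eqref{eqRange}, only $t_a$ and $t_{a+p}$ can contribute. If $a=y\pm1$, then $t_{a+p}$ moves the small cup from $y+p$ to $a+p$. Otherwise the dots $a+p$ and $a+p+1$ form a small cup or are white rays, so $t_{a+p}$ gives zero.
\end{proof}

Call a triple $(\omega;u,v)$ \emph{reduced} if $u\le v$ lie in $J$, and $\omega$ has a small cup at $u$ but none at $u+1,\ldots,v$. For a reduced triple, Lemma~\ref{LemWindow} and induction on $v$ give
\begin{equation}\label{eqM}
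X(\omega;u,v):=\theta_v\cdots\theta_{u+1}\br{\omega}{u}=\sum_{y=u}^{v}\br{t_v\cdots t_{y+1}\omega}{y}.
\end{equation}
We refer to the summand with index $y$ as the \emph{$y$-term}. The $v$-term is $\br{\omega}{v}$. For $y<v$, the $y$-term is non-zero if and only if $t_{y+1}\omega\neq0$.

\begin{prop}\label{PropFirst}
Let $\mu$ be of the first kind, with $\ell$ rows. Take $I=[1-\ell,p-\ell]$, let $u$ be as in the definition of $\mu^\circ$, and put $v=\mu_1-1-p$. Then $\mu=\br{\omega}{v}$ for a reduced triple $(\omega;u,v)$, and $\Sigma(\mu)=X(\omega;u,v)$.
\end{prop}
\begin{proof}
The first white dot of $\mu$ is $1-\ell$. The inequality $h_{21}(\mu)<p$ says that the second last black dot is at most $p-\ell$. The inequality $h_{11}(\mu)<2p$ says that $v+1\le p-\ell$. As $1-\ell\le u\le v$, we get $\mu=\br{\omega}{v}$ and $\mu^\circ=\br{\omega}{u}$. The triple is reduced because $u$ was chosen maximal. The contents of $\mu/\mu^\circ$ are $u+1+p,\ldots,v+p$.
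\end{proof}

\subsection{Partitions of the second kind}\label{SecSecond}

Let $\mu$ be of the second kind, with $\ell$ rows. If $h_{11}(\mu)<p$, then $\Sigma(\mu)=\mu^\circ=\mu$. For the rest of this subsection, assume that $h_{11}(\mu)\ge p$.

The condition $h_{21}(\mu)<p$ gives $\mu_2\le p-\ell+1$ and $\ell\le p$. If $\ell=p$, then $\mu$ would be $(1^p)$ or of the first kind, so in fact $\ell<p$. Thus $h_{11}(\mu^\circ)=p-1$, and $\mu/\mu^\circ$ consists of the box $(1,p-\ell+1)$, the $m$ boxes to its right and the $k$ boxes below it. Here $k\le\ell-1\le p-2$ and $m\le p-1$.

\emph{In this subsection we add $\ell$ to all positions and contents.} Then $\mu^\circ$ has first white dot $1$ and last black dot $p$. It has $\ell$ black dots in $[1,p]$, among them $p-k,\ldots,p$. We have
\begin{equation}\label{eqWord}
\Sigma(\mu)=(\theta_m\cdots\theta_1)(\theta_{-k}\cdots\theta_{-1})\,\theta_0\,\mu^\circ .
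\end{equation}
If $\ell\ge2$, then $\mu_\ell\ge m+1$, since the last box of the last row does not make $\mu$ of the first kind. So, for any $\ell$, one of the following holds.
\begin{enumerate}[(a)]
\item We have $m<p-\ell$. Then the dots $1,\ldots,m+1$ of $\mu^\circ$ are white, and $k+m\le p-2$. We set $(m^*,k^*)=(m,k)$.
\item We have $m=p-\ell$ and $k=\ell-1$. Then the dots $1,\ldots,m$ of $\mu^\circ$ are white, and $k+m=p-1$. We set $(m^*,k^*)=(m-1,k+1)$.
\end{enumerate}

For $0\le i\le m$, let $\alpha_i$ arise from $\mu^\circ$ by moving the black dot $p-k$ to $p+1+i$. For $0\le j\le k^*$, let $\beta_j$ arise from $\mu^\circ$ by moving the black dot $-j$ to $m^*+1$. In both cases (a) and (b), the dots $1,\ldots,m+1$ of $\alpha_i$ are white and the dots $p-k^*,\ldots,p$ of $\beta_j$ are black. Note that $\alpha_m=\mu$.

For $0\le i<m$, let $b_i$ be the partner of $i+2$ in $\alpha_i$, and let $\hat\alpha_i$ arise from $\alpha_i$ by moving the black dot $b_i$ to $m+1$. For $0\le j<k^*$, let $w_j$ be the partner of $p-j-1$ in $\beta_j$, and let $\hat\beta_j$ arise from $\beta_j$ by moving the black dot $p-k^*$ to $w_j$. If the relevant partner does not exist, we set $\hat\alpha_i=0$, respectively $\hat\beta_j=0$.

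\begin{prop}\label{PropSecond}
We have
$$\Sigma(\mu)=\alpha_m+\beta_{k^*}+\sum_{0\le i<m}\hat\alpha_i+\sum_{0\le j<k^*}\hat\beta_j .$$
\end{prop}
\begin{proof}
We evaluate \eqref{eqWord}, using \eqref{eqRange} at each step to see which $t_q$ can contribute. First, $\theta_0\mu^\circ=t_p\mu^\circ+t_0\mu^\circ$.

On $t_p\mu^\circ$, the operators $\theta_{-1},\ldots,\theta_{-k}$ act as $t_{p-1},\ldots,t_{p-k}$ and produce $\alpha_0$. For $i<m$ we have $\theta_{i+1}\alpha_i=\alpha_{i+1}+t_{i+1}\alpha_i$. On $t_{i+1}\alpha_i$, the remaining operators act as $t_{i+2},\ldots,t_m$ and produce $\hat\alpha_i$. So $t_p\mu^\circ$ contributes $\alpha_m+\sum_i\hat\alpha_i$.

For $t_0\mu^\circ$ we reorder the operators. Since $k+m^*\le p-2$, the operators $\theta_{-1},\ldots,\theta_{-k}$ commute with $\theta_1,\ldots,\theta_{m^*}$. In case (b) we also have $\theta_m=\theta_{-k^*}$. Hence
$$(\theta_m\cdots\theta_1)(\theta_{-k}\cdots\theta_{-1})=(\theta_{-k^*}\cdots\theta_{-1})(\theta_{m^*}\cdots\theta_1).$$
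On $t_0\mu^\circ$, the operators $\theta_1,\ldots,\theta_{m^*}$ act as $t_1,\ldots,t_{m^*}$ and produce $\beta_0$. For $j<k^*$ we have $\theta_{-j-1}\beta_j=\beta_{j+1}+t_{p-j-1}\beta_j$. On $t_{p-j-1}\beta_j$, the remaining operators act as $t_{p-j-2},\ldots,t_{p-k^*}$ and produce $\hat\beta_j$. So $t_0\mu^\circ$ contributes $\beta_{k^*}+\sum_j\hat\beta_j$.
\end{proof}

\begin{lemma}\label{LemCores}
None of the partitions in Proposition~\ref{PropSecond} is a $p$-core. The partitions $\alpha_m$ and $\beta_{k^*}$ are distinct and have the same $p$-core. No other two of them have the same $p$-core.
\end{lemma}
\begin{proof}
Since $p$ is odd, $p+1+i$ has the same parity as $i+2$, so it is not $b_i$. Likewise $-j$ has the same parity as $p-j-1$, so it is not $w_j$. Therefore
\begin{equation}\label{eqbw}
1\le i+1<b_i\le p\qquad\mbox{and}\qquad 1\le w_j<p-j\le p .
\end{equation}
In $\hat\alpha_i$ the dot $i+1$ is white and $p+1+i$ is black. In $\hat\beta_j$ the dot $-j$ is white and $p-j$ is black. The same holds for $\alpha_m$ with $i=m$, and for $\beta_{k^*}$ with $j=k^*$. So none of these is a $p$-core.

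We now compare the multisets of residues of the black dots. Those of $\alpha_m$ and $\beta_{k^*}$ agree: in case (a) both arise from that of $\mu^\circ$ by replacing $-k$ with $m+1$, and in case (b) both equal that of $\mu^\circ$. The two partitions differ in their last black dot.

From this common multiset, we obtain that of $\hat\alpha_i$ by replacing $b_i$ with $i+1$, and that of $\hat\beta_j$ by replacing $p-j$ with $w_j$. By \eqref{eqbw}, each replacement changes the multiset, and the result determines the two residues involved. The only possible coincidence is thus between some $\hat\alpha_i$ and some $\hat\beta_j$, with $b_i=p-j$ and $w_j=i+1$.

In that situation $(i+2,p-j)$ is a cup of $\alpha_i$ and $(i+1,p-j-1)$ is a cup of $\beta_j$. These cups have the same length, so they span the same number of black dots. Note that $j\le k$ and $i\le m^*$. The diagram $\alpha_i$ has $\ell-1$ black dots in $[1,p]$, of which none lie in $[1,i+1]$ and $j$ lie in $[p-j+1,p]$. So the first cup spans $\ell-1-j$ black dots. The diagram $\beta_j$ has $\ell+1$ black dots in $[1,p]$, of which none lie in $[1,i]$ and $j+1$ lie in $[p-j,p]$. So the second cup spans $\ell-j$ black dots, a contradiction.
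\end{proof}

\subsection{Partitions of size less than $2p$}

\begin{prop}\label{PropCover}
If $\mu$ is non-empty and $p$-regular with $|\mu|<2p$, then $\mu$ or $\mu^{\MM}$ is admissible.
\end{prop}
\begin{proof}
The condition on $h_{11}$ is automatic. The hooks of the boxes $(1,2)$ and $(2,1)$ share at most one box and avoid $(1,1)$, so $h_{12}(\mu)+h_{21}(\mu)\le|\mu|<2p$. This settles the case of a $p$-core, where $\mu^{\MM}=\mu'$.

Otherwise, use the notation of (S3), and suppose that $h_{21}(\mu)\ge p$ and $h_{12}(\mu^-)\ge p$. Let $f$ be the first white dot and $g$ the last black dot of the $p$-core of $\mu$. This core has size less than $p$, so $g-f<p$.

The second last black dot of $\mu$ is at most $g$, and the first white dot of $\mu$ is $\min(f,b)$. Hence $h_{21}(\mu)\ge p$ forces $g-b\ge p$. Similarly, the second white dot of $\mu^-$ is at least $f$, and its last black dot is $\max(g,b^-+p)$. Hence $h_{12}(\mu^-)\ge p$ forces $b^-\ge f$. Together these give $g-f\ge p+b-b^->p$, a contradiction.
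\end{proof}

\section{Cell multiplicities}\label{SecCell}

\subsection{Columns which agree with characteristic zero}

\begin{lemma}\label{LemBase}
We have $d_\nu=\nu$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\nu$ is non-empty and $h_{11}(\nu)<p$;
\item $\nu=\br{\omega}{y}$, where $\omega$ has a small cup at $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|\nu|$, starting from $d_{(1)}=(1)$. By Proposition~\ref{PropCone} and Lemma~\ref{LemTest}(ii), it suffices to obtain a positive multiple of $\nu$ by applying operators $\theta_a$ to a smaller partition $\eta$ as in (i) or (ii).

In case (i), let $\eta$ arise by removing any removable box, say of content $q$. By \eqref{eqRange}, $t_{q'}\eta\neq0$ implies $|q-q'|\le h_{11}(\nu)<p$. Hence $\theta_q\eta=\nu$.

In case (ii), let $q\le y$ be the position of the leftmost small cup. If $q<y$, then $q\le y-2$. Removing the corresponding box gives a partition $\eta$ as in (ii), and $\theta_q\eta=\nu$ by Lemma~\ref{LemWindow}.

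If $q=y$, let $\eta$ arise by removing the two boxes of contents $y$ and $y+p$. If $y-1$ is white in $\nu$, then $\eta$ is as in (ii), with $y-1$ in place of $y$. Otherwise $y$ is the first white dot of $\nu$, and $h_{11}(\eta)=p-1$. In both cases $\theta_y^2\eta=2\nu$, by Lemma~\ref{LemWindow} and by \eqref{eqRange} respectively.
\end{proof}

\subsection{The cell multiplicities}

\begin{prop}\label{PropInd}
For every reduced triple, $X(\omega;u,v)$ is an indecomposable element of $\cC$.
\end{prop}
\begin{proof}
Write $X=X(\omega;u,v)$. It lies in $\cC$ by Lemma~\ref{LemBase}(ii) and Proposition~\ref{PropCone}. We use induction on $v-u$, for all $\omega$ simultaneously. The case $v=u$ is Lemma~\ref{LemBase}(ii).

Let $v>u$. The terms of $X$ all have coefficient $1$. Let $Z$ be the summand of $X$ which contains the $v$-term $\br{\omega}{v}$. We claim that $Z$ contains every non-zero $y$-term with $y\le v-2$.

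To prove the claim we may assume $v-u\ge2$. With $Y=X(\omega;u,v-2)$ we have $X=\theta_v\theta_{v-1}Y$, so Lemma~\ref{LemSerre} gives
\begin{equation}\label{eqKey}
\theta_{v-1}X=X(\omega;u,v-1)+\theta_{v-1}^{(2)}\theta_vY+\theta_v\theta_{v-1}^{(2)}Y .
\end{equation}
By Lemma~\ref{LemWindow}, the second expression on the right is a sum of elements $X(\tilde\omega;v-1,v-1)$, and the third is a sum of elements $X(\tilde\omega;v-1,v)$. In both cases $\tilde\omega$ has a small cup at $v-1$, so the triples are reduced. By induction, all these elements and $X(\omega;u,v-1)$ are indecomposable. Thus \eqref{eqKey} gives the expansion of $\theta_{v-1}X$ into summands.

Both $\theta_{v-1}Z$ and $\theta_{v-1}(X-Z)$ lie in $\cC$, so $\theta_{v-1}Z$ is a sum of some of these summands. It has the term $\br{\omega}{v-1}$, by Lemma~\ref{LemWindow}. Every term of the last two expressions in \eqref{eqKey} has a small cup at $v-1$ or at $v$, whereas $\omega$ has neither. Therefore $X(\omega;u,v-1)$ is a summand of $\theta_{v-1}Z$.

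Now let $y\le v-2$ be such that the $y$-term of $X$ is non-zero. Then $t_{y+1}\omega\ne0$, so the $y$-term of $X(\omega;u,v-1)$ is non-zero as well. By Lemma~\ref{LemWindow}, a term of the form $\br{\,\cdot\,}{y}$ in $\theta_{v-1}Z$ can only come from a term of the same form in $Z$. So $Z$ contains the $y$-term of $X$, which proves the claim.

It follows that $X-Z\in\cC$ is either zero or the single partition $\br{t_v\omega}{v-1}$. In this partition the dot $v$ is white and $v+p$ is black, so it is not a $p$-core. By Lemma~\ref{LemTest}(ii), we conclude that $X=Z$.
\end{proof}

\begin{thm}\label{ThmMain}
If $\mu$ is admissible, then $d_\mu=\Sigma(\mu)$, and this is a sum of distinct partitions.
\end{thm}
\begin{proof}
If $h_{11}(\mu)<p$, this is Lemma~\ref{LemBase}(i). If $\mu$ is of the first kind, then $\Sigma(\mu)$ is an indecomposable sum of distinct partitions, by Propositions~\ref{PropFirst} and~\ref{PropInd}.

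In the remaining case, $h_{11}(\mu^\circ)=p-1$, so $\Sigma(\mu)\in\cC$ by Lemma~\ref{LemBase}(i) and Proposition~\ref{PropCone}. By Lemma~\ref{LemCores}, its terms have coefficient $1$ and are not $p$-cores. Lemma~\ref{LemTest}(i) then shows that every summand has two terms with the same $p$-core. By Lemma~\ref{LemCores} again, these must be $\alpha_m$ and $\beta_{k^*}$. Since they occur only once, $\Sigma(\mu)$ is indecomposable.

In both cases, all terms of $\Sigma(\mu)$ have size at most $|\mu|$, because each $t_q$ adds at most one box. By \eqref{eqM} and Proposition~\ref{PropSecond}, $\mu$ is a term and all other terms have a shorter first row. Lemma~\ref{LemTest}(iii) gives $\Sigma(\mu)=d_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Theorem~\ref{ThmMain} and Lemma~\ref{LemAdj}(iii), we have $d_\mu=\Sigma(\mu)$ whenever $\mu$ or $\mu^{\MM}$ is admissible. The formula follows from Lemma~\ref{LemAdj}(ii). The last assertion is Proposition~\ref{PropCover}.
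\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Lift a primitive idempotent corresponding to $L_r(\nu)$ to an idempotent over $\cO$. The lift has rank $a_{\alpha\nu}$ on $L^K_r(\alpha)$. So $P_r(\nu)$ is a reduction of $\bigoplus_\alpha P_r^K(\alpha)^{\oplus a_{\alpha\nu}}$, and
$$[P_r(\nu):L_r(\mu)]=\sum_{\alpha,\beta}a_{\alpha\nu}\,[P^K_r(\alpha):L^K_r(\beta)]\,a_{\beta\mu}.$$
Now use $d_\nu=\Sigma(\nu)$, $d_\mu=\Sigma(\mu)$ and Theorem~\ref{ThmCE}(iii).
\end{proof}

\subsection{Examples}\label{SecEx}

\begin{ex}
The partition $\mu=(p,1,1)$ is a $p$-core of the first kind, with $\mu^\circ=(p-1,1,1)$. We find $\Sigma(\mu)=(p,1,1)+(p-1,1)$, and hence
$$[W_{p+2}(p-1,1):L_{p+2}(p,1,1)]=1 .$$
This multiplicity is zero in characteristic zero, although $S^\mu$ is a simple projective module for the symmetric group.
\end{ex}

\begin{ex}
Let $p\ge5$ and $\mu=(p+2,1)$. Then $\mu^\circ=(p,1)$ and $\Sigma(\mu)=(p+2,1)+(p,3)$. Both terms arise from $(p,1)$ by adding a horizontal domino, which lies in $\Gamma$. Hence
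$$[W_{p+3}(p,1):L_{p+3}(p+2,1)]=2 .$$
\end{ex}

\begin{ex}
For $p=3$ and $r=5$, the sets $\Sigma(\mu)$ are as follows.
$$\begin{array}{c|l@{\qquad\quad}c|l}
\mu&\Sigma(\mu)&\mu&\Sigma(\mu)\\ \hline
(1)&(1)&(4,1)&(4,1),\ (3,2)\\
(3)&(3),\ (2,1)&(3,2)&(3,2),\ (1^5),\ (2,1)\\
(2,1)&(2,1),\ (1^3)&(3,1,1)&(3,1,1),\ (2,1)\\
(5)&(5),\ (2,2,1),\ (2,1)&(2,2,1)&(2,2,1),\ (2,1^3)
\end{array}$$
Only $(2,2,1)$ is not admissible, and its Mullineux conjugate is $(4,1)$. The table shows that the $16$-dimensional module $L_5^K(2,1)$ has five composition factors modulo $3$. They are labelled by $(3)$, $(2,1)$, $(5)$, $(3,2)$ and $(3,1,1)$, and have dimensions $4$, $4$, $1$, $1$ and $6$.
\end{ex}

\begin{thebibliography}{BDE+}

\bibitem[BDE+]{gang} M.~Balagovi\'c, Z.~Daugherty, I.~Entova-Aizenbud, I.~Halacheva, J.~Hennig, M.~S.~Im, G.~Letzter, E.~Norton, V.~Serganova and C.~Stroppel, \emph{Translation functors and decomposition numbers for the periplectic Lie superalgebra $\mathfrak{p}(n)$}, arXiv:1610.08470.

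\bibitem[BCD]{BCD} S.~Barbier, A.~Cox and M.~De Visscher, \emph{The blocks of the periplectic Brauer algebra in positive characteristic}, arXiv:1902.04382.

\bibitem[Co]{PB1} K.~Coulembier, \emph{The periplectic Brauer algebra}, arXiv:1609.06760.

\bibitem[CE1]{PB2} K.~Coulembier and M.~Ehrig, \emph{The periplectic Brauer algebra II: decomposition multiplicities}, arXiv:1701.04606.

\bibitem[CE2]{PB3} K.~Coulembier and M.~Ehrig, \emph{The periplectic Brauer algebra III: the Deligne category}, arXiv:1704.07547.

\bibitem[JK]{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Encyclopedia of Mathematics and its Applications 16, Addison-Wesley, 1981.

\bibitem[KT]{KT} J.~Kujawa and B.~Tharp, \emph{The marked Brauer category}, J. Lond. Math. Soc. 95 (2017).

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, \emph{Electrical networks and Lie theory}, Algebra Number Theory 9 (2015).

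\bibitem[LLT]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, \emph{Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. 181 (1996).

\bibitem[LT]{LT} H.~Li and R.~Tange, \emph{A combinatorial translation principle and diagram combinatorics for the symplectic group}, arXiv:2011.03606.

\bibitem[Mo]{Moon} D.~Moon, \emph{Tensor product representations of the Lie superalgebra $\mathfrak{p}(n)$ and their centralizers}, Comm. Algebra 31 (2003).

\bibitem[Ne]{Ne} J.~Nehme, \emph{Khovanov algebras for the periplectic Lie superalgebras}, arXiv:2312.08390.

\bibitem[NS]{NS} J.~Nehme and C.~Stroppel, \emph{The quantum $\epsilon$lectrical Hopf algebra and categorification of Fock space}, arXiv:2504.17952.

\end{thebibliography}

\end{document}
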